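# A short proof that ω-undistorted groups have finite-sided Dirichlet domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davalo and Riestenberg proved that ω-undistorted subgroups of a semisimple Lie group have properly finite-sided Dirichlet domains for the Finsler metric $d_\omega$. Their proof uses the theory of Anosov subgroups, the higher rank Morse lemma and the classification of Finsler horofunctions. We prove the full theorem from the Hessian of a Busemann function and CAT(0) triangle comparison.

## 1. Introduction

### The theorem

Let $G$ be a connected semisimple Lie group with finite center and Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $X=G/K$ be its symmetric space, with the Riemannian metric given by the Killing form $\langle\cdot,\cdot\rangle$. We write $|pq|$ for Riemannian distance and $[p,q]$ for the Riemannian geodesic segment.

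Let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace, $W$ the Weyl group, and $\vec d:X\times X\to\mathfrak a^+$ the vector-valued distance. Fix a nonzero $\omega\in\mathfrak a^*$, rescaled to have norm 1, and put
$$d_\omega(x,y)=\max_{w\in W}\omega\big(w\,\vec d(x,y)\big).$$
The *horofunction compactification* $\overline X$ is the closure of $\{[d_\omega(\cdot,y)]:y\in X\}$ in the space of continuous functions modulo constants, with the topology of locally uniform convergence.

Let $\Gamma<G$ be finitely generated, with word length $|\cdot|$, and let $o\in X$. The group $\Gamma$ is *ω-undistorted* if there are $\varepsilon,B>0$ such that
$$\big|\omega\big(w\,\vec d(o,\gamma o)\big)\big|\ \ge\ \varepsilon|\gamma|-B\qquad\text{for all }\gamma\in\Gamma,\ w\in W. \tag{1}$$
Changing $o$ only changes $B$, since $\vec d$ is 1-Lipschitz in each variable. The *Dirichlet domain* is
$$\mathcal D=\{[h]\in\overline X:\ h(o)\le h(\gamma o)\text{ for all }\gamma\in\Gamma\}.$$
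It is *properly finite-sided* if some neighborhood of it lies in all but finitely many of the half-spaces $\{h(o)\le h(\gamma o)\}$.

**Theorem A** (Davalo–Riestenberg [DR, §1.1 and §5.1]). *Let $\Gamma$ be ω-undistorted and $o\in X$. Then $\mathcal D$ is properly finite-sided. Moreover, for every $A>0$ there are a neighborhood $U$ of $\mathcal D$ in $\overline X$ and a finite set $S\subset\Gamma$ such that $h(\gamma o)>h(o)+A$ for all $[h]\in U$ and $\gamma\in\Gamma\setminus S$.*

We prove it in the following form. Fix $L>0$ such that each generator moves $o$ by at most $L$.

**Theorem B.** *Assume (1). There is an integer $R\ge1$, depending only on $G,\omega,\varepsilon,B,L$, such that every element of*
$$U=\{[h]\in\overline X:\ h(\alpha o)>h(o)-1\text{ for all }\alpha\in\Gamma\text{ with }|\alpha|=R\}$$
*satisfies*
$$h(\gamma o)-h(o)\ \ge\ |\gamma|/R-LR-3\qquad\text{for all }\gamma\in\Gamma. \tag{2}$$

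The set $U$ contains $\mathcal D$, and it is open because it is defined by finitely many strict inequalities. So Theorem A follows, with $S=\{\gamma:|\gamma|\le R(A+LR+3)\}$.

### The previous proof

The only earlier proof I know is that of [DR]. It uses the following ingredients.

1. A theorem of Kassel and a lemma of Davalo show that $\Gamma$ is Anosov, unless it is virtually cyclic.
2. Anosov groups are word hyperbolic and have boundary maps [KLP, BPS].
3. The higher rank Morse lemma keeps orbits near Weyl cones. It is proved in [KLP] using Euclidean buildings, and in [BPS] using the Bochi–Gourmelon theorem on dominated splittings.
4. The Kapovich–Leeb classification of horofunctions [KL] gives their asymptotic slopes, which are used to define thickenings of the limit set.
5. Virtually cyclic groups are treated separately, using the Jordan decomposition.

A variant noted in [DR, §5.1] concludes with the proper discontinuity theorem of [KL], and also depends on these ingredients.

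### What is new

The contribution here is the proof. It uses none of items 1–5 and no result of [DR]. It rests on one inequality.

**Definition.** Let $0<c\le1$ and $C\ge0$. A function $h$ is *$(c,C)$-V-shaped* on a geodesic segment if
$$h(m)\ \le\ \max\{\,h(p)-c|pm|,\ h(q)-c|mq|\,\}+C \tag{V}$$
whenever $p,m,q$ lie on the segment in this order.

Section 2 shows that Busemann functions are V-shaped on the relevant segments. Inequality (V) passes to suprema and limits, so it holds on all of $\overline X$ without any description of horofunctions.

Section 3 is the main step, and it holds in every CAT(0) space. If $h$ is V-shaped on all chords of a long quasigeodesic, then $h$ is larger at one of the ends than in the middle.

Section 4 deduces Theorem B by a short induction. Section 5 records consequences and is not needed for the theorem.

Three ideas are borrowed. Positivity of the Hessian of Busemann functions in critical directions is the basis of Davalo's nearly geodesic immersions [Da]. Rescaling a counterexample to get a uniformly inefficient Lipschitz path is part of the strategy of [KLP]. The induction in Section 4 is like the one used for a converse statement in [DR, §5.3].

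## 2. Horofunctions along segments

Call a segment $[p,q]$ in $X$ *δ-good* if $|\omega(w\,\vec d(p,q))|\ge\delta|pq|$ for all $w\in W$.

**Lemma 1.** *For each $\delta>0$ there is $c\in(0,1]$ such that, for all $[h]\in\overline X$, the function $h$ is 1-Lipschitz and is $(c,\log2)$-V-shaped on every δ-good segment.*

The lemma does not involve the base point, so in this section we take $o=eK$ and identify $T_oX$ with $\mathfrak p$. Let $Z_0\in\mathfrak a$ be the unit vector dual to $\omega$, and let $\mathcal O=\mathrm{Ad}(K)Z_0$. For $Z\in\mathcal O$, let $b_Z$ be the Busemann function of the ray $\exp(tZ)o$. It is convex, 1-Lipschitz and $C^2$, and $\nabla b_Z(o)=-Z$. We use three standard facts.

**(F1)** Maximal abelian subspaces of $\mathfrak p$ are $K$-conjugate, and each $K$-orbit in $\mathfrak p$ meets $\mathfrak a$ in one $W$-orbit [He, Chapters V and VII]. Consequently, if $Z\in\mathcal O$ commutes with $v\in\mathrm{Ad}(K)v_0$, where $v_0\in\mathfrak a$, then $\langle Z,v\rangle=\omega(wv_0)$ for some $w\in W$.

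**(F2)** The group $K$ acts transitively on each $G$-orbit in the visual boundary, by the Iwasawa decomposition. Consequently $G$ permutes the functions $b_Z$, $Z\in\mathcal O$, up to additive constants.

**(F3)** The Hessian of $b_Z$ at $o$ is $v\mapsto\langle S_Zv,v\rangle$, where $S_Z$ is the positive semidefinite square root of $(\mathrm{ad}\,Z)^2|_{\mathfrak p}$. In particular, it vanishes at $v$ only if $[Z,v]=0$.

To recall why (F3) holds, note that the Jacobi equation along the ray reads $J''=(\mathrm{ad}\,Z)^2J$ in a parallel frame. Its bounded solution with $J(0)=v$ is $e^{-tS_Z}v$. For this solution, $\nabla_v\nabla b_Z=-J'(0)$ [HI, Proposition 3.1].

These facts give the usual formula for the Finsler distance:
$$d_\omega(x,y)=\max_{Z\in\mathcal O}\big(b_Z(x)-b_Z(y)\big). \tag{3}$$
Indeed, by (F2) we may take $x=o$ and $y=\exp(v)o$ with $v\in\mathfrak a^+$. Convexity gives $b_Z(o)-b_Z(y)\le\langle Z,v\rangle$. Equality holds for $Z\in WZ_0$, since the ray then lies in the flat $\exp(\mathfrak a)o$. At a maximum point of $\langle\cdot,v\rangle$ on $\mathcal O$, we have $\langle\xi,[Z,v]\rangle=\langle[\xi,Z],v\rangle=0$ for all $\xi\in\mathfrak k$, so $[Z,v]=0$. By (F1) the maximum equals $\max_w\omega(wv)$, which proves (3).

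*Proof of Lemma 1.* Consider the compact set
$$E=\mathrm{Ad}(K)\{v\in\mathfrak a:\ \|v\|=1,\ |\omega(wv)|\ge\delta\text{ for all }w\in W\}.$$
On $\mathcal O\times E$, the continuous function
$$\langle Z,v\rangle^2+\langle S_Zv,v\rangle$$
is positive. For if the second term vanishes, then $[Z,v]=0$, and the first term is at least $\delta^2$ by (F1). So the function is at least $c^2$ for some $c\in(0,1]$.

Let $\sigma$ parametrize a δ-good segment at unit speed, let $Z\in\mathcal O$, and put $u=e^{b_Z\circ\sigma}$. An element of $G$ that moves $\sigma(t)$ to $o$ moves $\sigma'(t)$ into $E$. Hence (F2) and (F3) give
$$u''=\big(db_Z(\sigma')^2+\mathrm{Hess}\,b_Z(\sigma',\sigma')\big)\,u\ \ge\ c^2u. \tag{4}$$
On any parameter interval $[t_0,t_1]$, the function
$$\varphi(t)=u(t)-u(t_0)e^{-c(t-t_0)}-u(t_1)e^{-c(t_1-t)}$$
is negative at the endpoints and satisfies $\varphi''\ge c^2\varphi$. It cannot have a positive maximum, so
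$$u(t)\le2\max\{u(t_0)e^{-c(t-t_0)},\ u(t_1)e^{-c(t_1-t)}\}.$$
Taking logarithms gives (V) for $b_Z$, with $C=\log2$.

Both (V) and the 1-Lipschitz property are preserved by adding constants, by suprema and by pointwise limits. By (3), they hold for every $[h]\in\overline X$. ∎

## 3. From chords to quasigeodesics

**Proposition 2.** *Given $c\in(0,1]$, $C\ge0$ and $\varepsilon,B,L>0$, there is an integer $R\ge1$ with the following property. Let $h$ be a 1-Lipschitz function on a CAT(0) space, and let $x_{-R},\dots,x_R$ be points with*
$$\varepsilon|i-j|-B\ \le\ |x_ix_j|\ \le\ L|i-j|\qquad\text{for all }i,j.$$
*If $h$ is $(c,C)$-V-shaped on every segment $[x_i,x_j]$, then*
$$\max\{h(x_{-R}),h(x_R)\}\ \ge\ h(x_0)+1.$$

Besides the definition of CAT(0), we use convexity of the metric [BH, II.2.2]. It says that the points at fraction $\lambda$ along $[p,q]$ and $[p',q']$ are at distance at most $(1-\lambda)|pp'|+\lambda|qq'|$.

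Define the *dip* of $h$ from $p$ towards $q$ by
$$D(p,q)=h(p)-\min_{[p,q]}h.$$
Then $0\le D(p,q)\le|pq|$. By convexity of the metric, moving $p$ and $q$ by at most $r$ changes $D(p,q)$ by at most $2r$.

The next lemma says that dips exist, that they persist when the target moves, and that they make travel towards the target inefficient. Put $\kappa=1-c^2/2<1$.

**Lemma 3.** *Let $h$ be a 1-Lipschitz function on a CAT(0) space that is $(c,C)$-V-shaped on $[p,q]$, where $p\ne q$. Let $p',q'$ be any points.*

*(a) If $h(q)\le h(p)+1$, then $D(p,q)\ge\frac c2|pq|-1-C$.*

*(b) If $|qq'|\le\frac c2|pq|$, then $D(p,q')\ge\frac c2D(p,q)-C$.*

*(c) If $|pp'|\le D(p,q)$, then $c\big(h(p')-h(p)\big)+|pq|-|p'q|\le\kappa|pp'|+C$.*

*Proof.* Part (a) is (V) at the midpoint. For (b) and (c), we first show that
$$h(m)\le h(p)-c|pm|+C\qquad\text{if }m\in[p,q]\text{ and }|pm|\le D(p,q). \tag{5}$$
Let $z$ minimize $h$ on $[p,q]$. Since $h$ is 1-Lipschitz, $|pz|\ge D(p,q)$, so $m\in[p,z]$. Also $h(z)=h(p)-D(p,q)\le h(p)-c|pm|$. So (V) for $p,m,z$ gives (5).

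(b) Write $D=D(p,q)$. Let $m$ and $m'$ be the points at fraction $\lambda=D/|pq|$ along $[p,q]$ and $[p,q']$. Then $|pm|=D$ and $|mm'|\le\lambda|qq'|\le cD/2$. By (5),
$$h(m')\le h(m)+cD/2\le h(p)-cD/2+C.$$

(c) We may assume $r=|pp'|>0$. Let $m\in[p,q]$ satisfy $|pm|=r$. Let $2\theta$ be the angle at $p$ in the Euclidean comparison triangle for $p,p',q$. Then
$$|mp'|\le2r\sin\theta,\qquad |pq|-|p'q|\le r\cos2\theta.$$
The first inequality is the CAT(0) inequality. The second follows by projecting the comparison triangle orthogonally onto the line through its side $pq$.

By (5), $h(p')-h(p)\le2r\sin\theta-cr+C$. So the left side of (c) is at most
$$r\big(2c\sin\theta-c^2+1-2\sin^2\theta\big)+C\ =\ r\big(\kappa-2(\sin\theta-c/2)^2\big)+C\ \le\ \kappa r+C.\qquad∎$$

*Proof of Proposition 2.* Suppose the statement fails for every $R=n\ge1$. Choose counterexamples $h_n$ and $x^n_{-n},\dots,x^n_n$, with dip functions $D_n$. Thus $h_n(x^n_{\pm n})<h_n(x^n_0)+1$. Normalize so that $h_n(x_0^n)=0$.

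**Step 1: rescaling.** For $s\in[-1,1]$ put $y_n(s)=x^n_{\lfloor ns\rfloor}$, and consider the real functions
$$\tfrac1n\,h_n(y_n(s)),\qquad\tfrac1n\,|y_n(s)\,y_n(t)|,\qquad\tfrac1n\,D_n(y_n(s),y_n(t)).$$
They are bounded in absolute value by $2L$. They change by at most $2L(\eta+1/n)$ when each argument changes by at most $\eta$. So a subsequence that converges at all rational arguments converges everywhere, to Lipschitz functions
$$H(s),\qquad\rho(s,t),\qquad\Delta(s,t).$$
Here $\Delta\ge0$, the function $\rho$ is symmetric, and $\varepsilon|s-t|\le\rho(s,t)\le L|s-t|$.

Divide the inequalities of Lemma 3 by $n$ and let $n\to\infty$. A strict inequality between limits also holds for large $n$, so for $s\ne t$ and all $s',t'$ we obtain:

- **(a′)** $\Delta(0,1)>0$ and $\Delta(0,-1)>0$.
- **(b′)** If $\rho(t,t')<\frac c2\rho(s,t)$, then $\Delta(s,t')\ge\frac c2\Delta(s,t)$.
- **(c′)** If $\rho(s,s')<\Delta(s,t)$, then $c\big(H(s')-H(s)\big)+\rho(s,t)-\rho(s',t)\le\kappa\,\rho(s,s')$.

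**Step 2: near the middle, all dips are positive.** By (a′) and continuity, there is an interval $I=[-\tau,\tau]$, with $0<\tau<1$, such that $\Delta(s,\pm1)>0$ for all $s\in I$.

Fix $s\in I$, and consider the zero set of $\Delta(s,\cdot)$ in $[-1,s)\cup(s,1]$. It is closed there by continuity. It is also open: if $t'\ne s$ and $\Delta(s,t')=0$, then (b′) gives $\Delta(s,t)=0$ for all $t$ near $t'$. It contains neither $-1$ nor $1$, so it is empty. Thus
$$\Delta(s,t)>0\qquad\text{for all distinct }s,t\in I. \tag{6}$$

**Step 3: the best Lipschitz constant improves.** Let
$$\Lambda=\sup\Big\{\frac{\rho(s,t)}{|s-t|}:\ s,t\in I,\ s\ne t\Big\}\in[\varepsilon,L].$$
Take distinct $s,t\in I$, named so that $H(s)\le H(t)$. Let $u$ lie strictly between them. By (6), the function $\Delta(\cdot,t)$ has a positive minimum $\mu$ on the closed interval with endpoints $s$ and $u$.

Go monotonically from $s$ to $u$ through points $s=s_0,s_1,\dots,s_k=u$, in steps shorter than $\mu/L$. Then (c′) applies to each triple $(s_i,s_{i+1},t)$. The sum of these inequalities telescopes to
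$$c\big(H(u)-H(s)\big)+\rho(s,t)-\rho(u,t)\ \le\ \kappa\sum_i\rho(s_i,s_{i+1})\ \le\ \kappa\Lambda|u-s|.$$
Let $u\to t$. Since $H(t)\ge H(s)$, we get $\rho(s,t)\le\kappa\Lambda|s-t|$.

This holds for every pair in $I$, so $\Lambda\le\kappa\Lambda$. That is impossible, since $\Lambda>0$ and $\kappa<1$. ∎

## 4. Proof of Theorem B

Since $\|\omega\|=1$, condition (1) gives
$$\varepsilon|\gamma|-B\le|o\ \gamma o|\le L|\gamma|. \tag{7}$$
Let $c$ be given by Lemma 1 for $\delta=\varepsilon/(2L)$, and put $C=\max\{\log2,\ 4BL/\varepsilon\}$. We check that every $[h]\in\overline X$ is $(c,C)$-V-shaped on every segment $[\alpha o,\beta o]$ with $\alpha,\beta\in\Gamma$.

- If $|\alpha^{-1}\beta|\ge2B/\varepsilon$, the segment is δ-good by (1) and (7), so Lemma 1 applies.
- Otherwise its length is at most $C/2$. Then $h(m)\le h(p)+|pm|\le h(p)-c|pm|+C$ for any points $p,m$ on it.

Let $R$ be given by Proposition 2 for $c,C,\varepsilon,B,L$. Take $[h]\in U$ and $\gamma\in\Gamma$. Choose a word geodesic $e=\gamma_0,\gamma_1,\dots,\gamma_{|\gamma|}=\gamma$, and put
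$$k=\lfloor|\gamma|/R\rfloor,\qquad a_j=h(\gamma_{jR}\,o)\quad(0\le j\le k).$$
The space $X$ is CAT(0). By (7), for $0<j<k$ Proposition 2 applies to the points $x_i=\gamma_{jR+i}\,o$. It gives
$$\max\{a_{j-1},a_{j+1}\}\ge a_j+1. \tag{8}$$
So $a_j>a_{j-1}-1$ implies $a_{j+1}\ge a_j+1$.

If $k\ge1$, then $a_1>a_0-1$ because $[h]\in U$. By induction all later increments are at least 1, so $a_k\ge a_0+k-2$. This also holds when $k=0$. Finally,
$$h(\gamma o)\ \ge\ a_k-LR\ \ge\ h(o)+|\gamma|/R-LR-3.$$
This proves Theorem B, and with it Theorem A. ∎

## 5. Consequences

Two related results of [DR] follow quickly.

**Corollary 4.** *Let $\Gamma$ be ω-undistorted, and let $\Omega$ be the set of $[h]\in\overline X$ that are bounded below on $\Gamma o$. For each such $[h]$, we have $h(\gamma o)\to\infty$ as $|\gamma|\to\infty$. The set $\Omega$ is open and equals $\Gamma\mathcal D$. The action of $\Gamma$ on $\Omega$ is properly discontinuous and cocompact.*

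*Proof.* For $[h]\in\Omega$, choose $\alpha\in\Gamma$ with $h(\alpha o)<\inf_{\Gamma o}h+1$. Then $[h\circ\alpha]\in U$. By (2), $h$ tends to infinity on the orbit and so attains its minimum there. Thus $\Omega\subset\Gamma\mathcal D\subset\Gamma U\subset\Omega$. Since $U$ is open and $\mathcal D$ is compact, $\Omega$ is open and the action is cocompact.

If $[h]\in U\cap\gamma U$, then (2) bounds both $h(\gamma o)-h(o)$ and its negative from below by $|\gamma|/R-LR-3$. Hence $|\gamma|\le R(LR+3)$. Every compact subset of $\Omega$ is covered by finitely many translates of $U$, so the action is properly discontinuous. ∎

Intersecting $\Omega$ with the horofunction boundary, or with the flag manifold $\{[b_Z]:Z\in\mathcal O\}$, gives cocompact domains of discontinuity there. Their further description in [DR] in terms of the Anosov boundary map is not needed for Theorem A, and is not reproved here.

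Now let $G=\mathrm{SL}(d,\mathbb R)$, and let $\omega_1$ be the first fundamental weight. View $X$ as the positive definite matrices of determinant 1. For a nonzero positive semidefinite matrix $Y$, put $h_Y(x)=\log\mathrm{Tr}(x^{-1}Y)$. The *Dirichlet–Selberg domain* is the set of projective classes $[Y]$ with $h_Y(o)\le h_Y(\gamma o)$ for all $\gamma\in\Gamma$.

**Corollary 5.** *If $\Gamma<\mathrm{SL}(d,\mathbb R)$ is $\omega_1$-undistorted, then all its Dirichlet–Selberg domains are properly finite-sided.*

*Proof.* After rescaling the metric, the unit speed geodesics are
$$x(t)=g\,\mathrm{diag}(e^{\lambda_1t},\dots,e^{\lambda_dt})\,g^{T},\qquad \textstyle\sum\lambda_i=0,\quad\sum\lambda_i^2=1.$$
Along such a geodesic, $u=e^{h_Y}$ has the form $\sum p_ie^{-\lambda_it}$ with $p_i\ge0$. So $|u'|\le u$ and $u''\ge(\min_i\lambda_i^2)\,u$.

The first inequality shows that $h_Y$ is 1-Lipschitz. On δ-good segments for $\omega_1$, the numbers $|\lambda_i|$ are uniformly bounded away from zero, so the second inequality is (4). Hence the conclusion of Lemma 1 holds for the functions $h_Y$.

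Section 4 used no other property of $h$, so Theorem B holds for these functions too. The set $U$ is again open, because each difference $h_Y(\alpha o)-h_Y(o)$ is continuous in $[Y]$. ∎
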